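\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Of Zero Point Energy and Its Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Brout proposed that gravitational attraction among field modes turns the zero point energy density $\Lambda^4$ into $\Lambda^4-G\Lambda^6$, and that inflation is seeded where this vanishes. We replace his Newtonian estimate by the exact constraints of general relativity, imposed on ensembles of initial data which reproduce the quantum distributions of a cut-off scalar field and of its momentum. On any closed space containing many modes, and in every quantum state, at least two thirds of the free zero point energy enters the Friedmann equation, whatever the value of $G$. On a conformally flat torus the least mean energy density over all states lies between constant multiples of $\Lambda^4+G\Lambda^6$, uniformly in cutoff and volume. The sixth power is thus confirmed and its sign reversed. The cause is the shear required by the momentum constraint.
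\end{abstract}

\section{Introduction}

We ask how much of the zero point energy of a field is left to drive the expansion of space once the field has been allowed to attract itself.

The hope that nothing is left is an old one. Gamow recalled Jordan's suggestion that a star might be made at no cost, its gravitational energy paying for its mass. Zel'dovich [2] estimated the gravitational energy density of vacuum fluctuations of momentum $\Lambda$ as $G\Lambda^6$. Brout [1] built an account of cosmogenesis on such a balance. In planckian units his Newtonian estimate is
\begin{equation}
\rho(\Lambda)\sim\Lambda^4-\int^\Lambda\! d^3k\int^\Lambda\! d^3k'\,\frac{|k||k'|}{|k-k'|^2}\sim\Lambda^4-\Lambda^6 . \label{brout}
\end{equation}
Through $H^2=\rho/3$, the expansion would stop at a scale $\Lambda_0$, beyond which the constraint would have no solution. The modes beyond $\Lambda_0$ are said to be sequestered. Those just below it make up the inflaton, whose mass and amplitude are then estimated. The existence of $\Lambda_0$ is the central claim of [1]. But Eq.~\ref{brout} vanishes just where the approximation behind it fails.

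Other work has not settled the matter. Exact gravity can screen the whole mass of a classical point source [3], so the idea cannot be dismissed out of hand. Self-consistent calculations with finitely many modes have been made on maximally symmetric spaces [4], where the modes cannot clump. Wang, Zhu and Unruh [5] and Carlip [6] hide vacuum energy in a mixture of expansion and contraction. The shear produced by fluctuations has been treated in perturbation theory and by estimates of magnitude [7]. Most recently Wang and Wang [8] obtained terms $G^2\Lambda^6$ in the averaged Friedmann equations by power counting for $G\Lambda^2\ll1$. They leave the net size and sign open, and ask that the terms be computed together in a definite model.

We prove bounds which hold for all $G\Lambda^2$ and all quantum states. The gravitational tool is the conformal method of Lichnerowicz and York, in the form given for scalar fields in [9]. Fischer and Moncrief [10] used that method to bound the volume at given $H$ by a topological invariant. Topology can also force the maximum of $H^2$ to exceed the value set by the minimum of the energy density [11]. Neither result controls the zero point energy of a fluctuating field. Our step is to join the constraints to the entropic and logarithmic forms of the uncertainty principle.

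Put $\hbar=1$, $\kappa=8\pi G$ and $\rho=3H^2/\kappa$. The symbol $\E$ denotes the mean over an ensemble, a notion defined in Section 2. The results are these.
\begin{enumerate}
\item On any closed space, $\E\rho\ge B-\hat R/2\kappa$. The last term is the curvature term of the Friedmann equation. The explicit quantity $B$ depends neither on the state nor on $\kappa$. For many modes it is about $0.68$ times the free value $\Lambda^4/16\pi^2$.
\item Take a conformally flat cubic torus of side $L\ge2\pi/\Lambda$. Let $\rho_*$ be the infimum of $\E\rho$ over all states and ensembles whose conformally rescaled shear has no wave numbers above $2\Lambda$. There are absolute constants $c_1,c_2>0$ such that, for all $\kappa$, $\Lambda$ and $L$,
\begin{equation}
c_1(\Lambda^4+\kappa\Lambda^6)\le\rho_*\le c_2(\Lambda^4+\kappa\Lambda^6). \label{law}
\end{equation}
In particular there is no $\Lambda_0$.
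\item For the vacuum on a large torus, the first order term which replaces the integral in Eq.~\ref{brout} is $+(32\ln2-11)\,\kappa\Lambda^6/(11520\pi^4)$. The limit of strong coupling is also found exactly.
\end{enumerate}

Section 2 sets out the model. Section 3 proves the first statement and Section 4 the lower bound in the second. Section 5 constructs the vacuum, which supplies the upper bound and the third statement. Section 6 returns to the inflaton.

\section{Constraints and Ensembles}

Let space be a closed connected three-manifold $M$, with smooth metric $g$ of volume $V$. Its extrinsic curvature is $Hg_{ij}+A_{ij}$, where $H$ is constant and the shear $A_{ij}$ is traceless. For a massless scalar $\phi$ with normal derivative $\dot\phi$, the constraints are
\[
R+6H^2-|A|_g^2=\kappa(\dot\phi^2+|\nabla\phi|_g^2),\qquad D^jA_{ij}=\kappa\dot\phi\,\partial_i\phi .
\]
By the solution of the Yamabe problem we may write $g=\psi^4\hat g$, where $\hat g$ has volume $V$ and constant scalar curvature $\hat R\le6(2\pi^2/V)^{2/3}$. On a torus one always has $\hat R\le0$ [12].

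From now on all derivatives, integrals and lengths refer to $\hat g$. We write $\av{f}=V^{-1}\int f$ and $\|f\|_t=\av{|f|^t}^{1/t}$. Equality of the volumes means $\av{\psi^6}=1$. The canonical momentum is $p=\psi^6\dot\phi$, and we rescale the shear by $A_{ij}=\kappa\psi^{-2}s_{ij}$. The constraints become [9]
\begin{align}
-\frac8\kappa\Delta\psi+\frac{\hat R}{\kappa}\psi+2\rho\,\psi^5&=|\nabla\phi|^2\psi+(p^2+\kappa|s|^2)\psi^{-7}, \label{ham}\\
\dv s&=p\nabla\phi . \label{mom}
\end{align}

We first eliminate $\psi$. Divide Eq.~\ref{ham} by $\psi$ and average. Since $\av{\Delta\psi/\psi}=\av{|\nabla\ln\psi|^2}\ge0$,
\begin{equation}
2\av{\rho\psi^4}\ge-\hat R/\kappa+\|\nabla\phi\|_2^2+\av{(p^2+\kappa|s|^2)\psi^{-8}} . \label{div}
\end{equation}
Put $r=6/7$ throughout. H\"older's inequality gives
\[
\av{\psi^4}\le\av{\psi^6}^{2/3},\qquad \av{|f|^r}\le\av{f^2\psi^{-8}}^{3/7}\av{\psi^6}^{4/7}.
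\]
As $\rho\ge0$ and $\av{\psi^6}=1$, every solution obeys
\begin{equation}
2\rho\ge-\hat R/\kappa+\|\nabla\phi\|_2^2+\|p\|_r^2+\kappa\|s\|_r^2 . \label{low}
\end{equation}
For a bound in the other direction take $\hat R=0$, multiply Eq.~\ref{ham} by $\psi^7$ and average. Since $-\av{\psi^7\Delta\psi}\ge0$,
\[
2\rho\av{\psi^{12}}\le\|\nabla\phi\|_6^2\av{\psi^{12}}^{2/3}+\av{p^2+\kappa|s|^2}.
\]
Now $\av{\psi^{12}}\ge1$, so
\begin{equation}
2\rho\le\|\nabla\phi\|_6^2+\|p\|_2^2+\kappa\|s\|_2^2 . \label{up}
\end{equation}

Eq.~\ref{low} shows the most that binding can do. It can lower the exponent of a norm from $2$ to $6/7$, and so discount momentum and shear which are concentrated on small sets. We must find out whether a quantum state can profit from this.

Let $u_1,\dots,u_\nu$, with $\nu\ge1$, be the real orthonormal eigenfunctions with $-\Delta u_j=k_j^2u_j$ and $0<k_j\le\Lambda$. The cut-off fields are
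\begin{equation}
\phi=\phi_0+\sum_j\phi_ju_j,\qquad p=p_0+\sum_jp_ju_j . \label{modes}
\end{equation}
In the quantum theory $[\phi_j,p_l]=i\delta_{jl}$. The number of modes per unit proper volume is $\nu/V$. We hold fixed $\hat g$ and the constants $\phi_0,p_0$, which describe a possible condensate. If these are random, the bounds apply conditionally on them.

\emph{An ensemble is a probability distribution on solutions of Eqs.~\ref{ham}, \ref{mom}, with $\av{\psi^6}=1$ and fields as in Eq.~\ref{modes}, such that the laws of $(\phi_1,\dots,\phi_\nu)$ and of $(p_1,\dots,p_\nu)$ are the position and momentum distributions of one density matrix on $L^2(\mathbb R^\nu)$.}

This is the only quantum input. The state is arbitrary, and so is the correlation between $\phi$ and $p$ in the ensemble. In proving lower bounds we may assume $\E\rho<\infty$. Since the fields lie in a space of finite dimension, Eq.~\ref{low} then gives finite second moments for all the $\phi_j$ and $p_j$.

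\section{The Weight of the Modes}

Define the mode density, its departure from uniformity, and the geometric mean wave number by
\[
n(x)=\sum_ju_j(x)^2,\qquad D=\frac1\nu\int n\ln\frac{nV}{\nu},\qquad \bar k=(k_1\cdots k_\nu)^{1/\nu}.
\]
Put
\begin{equation}
B=\theta\,e^{-2D/3}\,\frac{\nu\bar k}{2V},\qquad
\theta=\frac{\sqrt{2\pi e}}{2\Gamma(13/6)\,(6e/7)^{7/6}}\approx0.7117 . \label{B}
\end{equation}
We shall prove that in every state
\begin{equation}
\E\|\nabla\phi\|_2^2+\E\|p\|_r^2\ge2B . \label{quartic}
\end{equation}
Together with Eq.~\ref{low}, this is the inequality in our first result.

Each term on the left involves only one of the two distributions, so the sum is linear in the density matrix. It therefore suffices to treat a pure state. Let $f(y)$ be its wave function in the variables $y=(p_1,\dots,p_\nu)$, and let $S(y)=-\int|f|^2\ln|f|^2$. We use two known facts about this entropy.
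\begin{itemize}
\item Stam's inequality [13]: for normalized $f$, $\int|\nabla f|^2\ge\frac12\pi e\nu\,e^{-2S(y)/\nu}$.
\item The entropic form of the geometric Brascamp--Lieb inequality [14]: if unit vectors $\xi_i$ and numbers $d_i>0$ satisfy $\sum d_i\xi_i\xi_i^T=I$, then $S(y)\le\sum d_iS(\xi_i\cdot y)$.
\end{itemize}
Since $\phi_j=i\partial/\partial y_j$, the first fact, applied in the variables $y_j/k_j$, gives
\begin{equation}
\E\|\nabla\phi\|_2^2=\frac1V\sum_jk_j^2\int|\partial_jf|^2\ge\frac{\pi e\nu\bar k^2}{2V}\,e^{-2S(y)/\nu}. \label{stam}
\end{equation}

To use the second fact we replace integrals over $M$ by a finite sum. The mean of a continuous vector-valued function lies in the convex hull of its values. Hence there are finitely many points $x_i$ and weights $w_i>0$ such that $\sum w_iF(x_i)=\int F$ for each of the functions $F=u_ju_l$, $n\ln n$ and $\E|p|^r$. Write $n_i=n(x_i)$ and discard any points with $n_i=0$. The choices
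\[
\xi_i=n_i^{-1/2}\big(u_1(x_i),\dots,u_\nu(x_i)\big),\qquad d_i=w_in_i
\]
satisfy $\sum d_i\xi_i\xi_i^T=I$ and $\sum d_i=\nu$. Moreover $p(x_i)=p_0+\sqrt{n_i}\,\xi_i\cdot y$, so that $S(\xi_i\cdot y)=S(p(x_i))-\frac12\ln n_i$.

For any real random variable $X$ and any $\lambda>0$, comparison with the density proportional to $e^{-\lambda|x|^r}$ gives
\[
S(X)\le\lambda\E|X|^r+\ln\big(2\Gamma(1+1/r)\lambda^{-1/r}\big).
\]
Apply this to $p(x_i)$ with $\lambda/n_i$ in place of $\lambda$, and sum with the weights $d_i$. With $\mu^r=\E\av{|p|^r}$ we obtain
\[
S(y)\le\lambda V\mu^r+\nu\ln\big(2\Gamma(1+1/r)\lambda^{-1/r}\big)+\Big(\frac1r-\frac12\Big)\int n\ln n .
\]
The choice $\lambda=\nu/(rV\mu^r)$ yields
\[
e^{S(y)/\nu}\le\frac{\sqrt{2\pi e}}{\theta}\,\mu\,\sqrt{V/\nu}\;e^{2D/3}.
\]
By Eq.~\ref{stam}, $\E\|\nabla\phi\|_2^2\ge B^2/\mu^2$. By Jensen's inequality, $\E\|p\|_r^2\ge\mu^2$. The sum is at least $2B$, which proves Eq.~\ref{quartic}.

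By the limit of many modes we mean $\Lambda^3V\to\infty$ with $\hat g$ fixed up to scale. No condition on $\kappa\Lambda^2$ is involved. In this limit the local Weyl law [15] states that $n(x)/\Lambda^3\to1/6\pi^2$ uniformly. Hence $D\to0$, $\bar k/\Lambda\to e^{-1/3}$, and
\begin{equation}
\frac{B}{\Lambda^4/16\pi^2}\to\frac43e^{-1/3}\theta\approx0.68 . \label{fraction}
\end{equation}
On a flat torus $D=0$ exactly.

The bound $\E\rho\ge B-\hat R/2\kappa$ extends in three ways. A nonnegative potential, or other matter of nonnegative energy density, only adds to the right side of Eq.~\ref{div}. With $N$ scalar species the argument applies to each, and $B$ becomes $NB$. Finally, $H$ need not be constant. Eq.~\ref{div} still holds, and $\av{H^2\psi^4}\le\av{|H|^3\psi^6}^{2/3}$. So on an arbitrary slice the bound holds with $H^2$ replaced by the two-thirds power of the proper volume average of $|H|^3$. Expansion and contraction may cancel in the mean, as in [5,6], but their magnitude remains bounded below.

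\section{Shear}

So far we have not used the momentum constraint. We now show that no state can make its source $p\nabla\phi$ small. The difficulty is that the source is a product, and we know the laws of its factors only separately. Taking the logarithm removes the difficulty.

Beckner's logarithmic uncertainty principle [16], in one dimension, states that a canonical pair obeys
\[
\E\ln|X|+\E\ln|P|\ge\frac{\Gamma'(1/4)}{\Gamma(1/4)}+\ln2=\ln b,\qquad b=\tfrac14e^{-\gamma-\pi/2},
\]
where $\gamma$ is Euler's constant. It extends from Schwartz wave functions to all states with finite second moments by approximation and linearity.

Let $v$ be a unit tangent vector at $x$. Let $x'$ be the point reached by following the geodesic from $(x,v)$ for a length $\ell=\pi/2\Lambda$. Then
\[
[\,v\cdot\nabla\phi(x),\,p(x')\,]=iC(x,v),\qquad C(x,v)=\sum_ju_j(x')\,v\cdot\nabla u_j(x).
\]
If $C\ne0$, an affine canonical transformation makes $v\cdot\nabla\phi(x)$ and $p(x')/C$ the first canonical pair. Beckner's inequality for the reduced state of that pair gives
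\[
\E\ln|v\cdot\nabla\phi(x)|+\E\ln|p(x')|\ge\ln\big(b\,|C(x,v)|\big).
\]
Average over all $(x,v)$. The mean of $\ln|v\cdot\nabla\phi|$ over the unit sphere is $\ln|\nabla\phi|-1$. The point $x'$ is uniformly distributed, because the geodesic flow preserves Liouville measure. The averages may be interchanged since the positive parts of the logarithms are integrable. If $\bar C$ denotes the geometric mean of $|C(x,v)|$, we find
\[
\E\av{\ln|p\nabla\phi|}\ge\ln(eb\,\bar C).
\]
Jensen's inequality and Eq.~\ref{mom} then give $\E\av{|\dv s|^r}\ge(eb\,\bar C)^r$.

Let $Q$ bound the typical wave number of the shear, in the sense that $\E\av{|\dv s|^r}\le Q^r\,\E\av{|s|^r}$. By Jensen's inequality again, $\E\|s\|_r^2\ge(eb\,\bar C/Q)^2$. With Eqs.~\ref{low} and \ref{quartic} we reach the general result. \emph{On every closed space, every ensemble obeys}
\begin{equation}
\E\rho\ge-\frac{\hat R}{2\kappa}+B+\frac\kappa2\Big(\frac{eb\,\bar C}{Q}\Big)^2 . \label{main}
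\end{equation}

We now evaluate this when $\hat g$ is the flat cubic torus. For $|t|\le\Lambda$ one has $t\sin\ell t\ge t^2/\Lambda$. By cubic symmetry,
\begin{equation}
C(x,v)=\frac1V\sum_{|k|\le\Lambda}(k\cdot v)\sin(\ell\,k\cdot v)\ge\frac1{3V\Lambda}\sum_{|k|\le\Lambda}|k|^2 . \label{C}
\end{equation}
The right side tends to $\Lambda^4/30\pi^2$ as $L\to\infty$.

The source $p\nabla\phi$ contains wave numbers up to $2\Lambda$, and so does the longitudinal part of $s$, which it determines. We allow any transverse traceless part in the same band. Arestov's theorem [17] states that a trigonometric polynomial $T$ of degree $d$ obeys $\|T'\|_r\le d\,\|T\|_r$, even for $0<r<1$. Applying it along each axis,
\[
\av{|\dv s|^r}\le\sum_{i,j}\av{|\partial_js_{ij}|^r}\le(2\Lambda)^r\sum_{i,j}\av{|s_{ij}|^r}\le(2\Lambda)^r\,9^{1-r/2}\av{|s|^r}.
\]
Since $2\cdot9^{2/3}<9$, we may take $Q=9\Lambda$.

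Divided by $\Lambda^4$, both $B$ and the right side of Eq.~\ref{C} depend only on $L\Lambda$. They stay away from zero on bounded parts of the range $L\Lambda\ge2\pi$, and they have positive limits. This proves the lower bound in Eq.~\ref{law}.

\section{The Vacuum at Cis and Trans Scales}

We stay on the torus and construct an ensemble for the free vacuum. Eq.~\ref{mom} can be solved there only if the total momentum vanishes, so we use standing waves:
\[
\phi=\frac1{\sqrt V}\sum_{0<|k|\le\Lambda}\phi_ke^{ik\cdot x},\qquad
p=\frac1{\sqrt V}\sum_{0<|k|\le\Lambda}\epsilon_k|k|\,\phi_ke^{ik\cdot x}.
\]
The $\phi_k=\overline{\phi_{-k}}$ are the vacuum Gaussian amplitudes, with $\E|\phi_k|^2=1/2|k|$. The $\epsilon_k=\epsilon_{-k}$ are fair signs, independent for different pairs $\pm k$ and independent of the amplitudes. Both $\phi$ and $p$ have exactly their vacuum laws, and $\av{p\nabla\phi}=0$ in every sample.

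Take $s_{ij}=\partial_iW_j+\partial_jW_i-\frac23\delta_{ij}\dv W$. Let $J_T$ and $J_L$ be the transverse and longitudinal parts of the Fourier coefficient of $p\nabla\phi$ at $q\ne0$. Eq.~\ref{mom} is solved by $W_q=-(J_T+\frac34J_L)/|q|^2$, which gives $|s_q|^2=2(|J_T|^2+\frac34|J_L|^2)/|q|^2$. Wick's theorem yields
\begin{equation}
\E\av{|s|^2}=\frac1{V^2}\sum_{q=k+k'\ne0}\frac{|k||k'|}{2|q|^2}\Big(1-\frac14\cos^2\alpha\Big)(1+\delta_{kk'}), \label{s2}
\end{equation}
where $\alpha$ is the angle between $k$ and $q$. The exchange contraction carries the factor $\epsilon_k\epsilon_{k'}$, and so survives only for $k=k'$.

Next we solve Eq.~\ref{ham}. Put $a=|\nabla\phi|^2$ and $z=p^2+\kappa|s|^2$, and note that $p\not\equiv0$ almost surely. Fix $\rho>0$. A large constant is a supersolution. A small multiple of the positive solution of $(1-8\Delta/\kappa)u=z$ is a subsolution. Hence a positive solution $\psi_\rho$ exists (compare [9]).

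The expression $2\rho\psi^4-a-z\psi^{-8}$ increases strictly with $\psi$. By considering the maximum of their ratio, one sees that any positive subsolution lies below any positive supersolution. Thus $\psi_\rho$ is unique, and
\[
(\rho/\rho')^{1/4}\psi_\rho\le\psi_{\rho'}\le\psi_\rho\qquad(\rho'>\rho).
\]
It follows that $\av{\psi_\rho^6}$ is continuous and strictly decreasing in $\rho$. It tends to zero as $\rho\to\infty$, because $2\rho\psi^{12}\le a\psi^8+z$ at the maximum of $\psi$. It diverges as $\rho\to0$, because Eq.~\ref{div} and H\"older's inequality give $2\rho\av{\psi^6}^2\ge\|p\|_r^2$. So exactly one $\rho$ gives $\av{\psi^6}=1$, and the ensemble exists for every $\kappa\Lambda^2$.

Let $\rho_0=\sum|k|/2V$ be the free zero point energy density. Then $\E\|p\|_2^2=\rho_0$. The vector $\nabla\phi(x)$ is Gaussian with covariance $\rho_0\delta_{ij}/3$, so $\E|\nabla\phi|^6=\frac{35}9\rho_0^3$. Eq.~\ref{up} and Jensen's inequality give
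\[
\E\rho\le\tfrac12\big[1+(35/9)^{1/3}\big]\rho_0+\tfrac12\kappa\,\E\av{|s|^2}.
\]
The ratios $\rho_0/\Lambda^4$ and $\E\av{|s|^2}/\Lambda^6$ depend only on $L\Lambda$. They are bounded, since the singularity $|q|^{-2}$ is integrable. This completes the proof of Eq.~\ref{law}.

For explicit constants, let $\iint$ denote integration over $|k|,|k'|\le\Lambda$ with measure $d^3k\,d^3k'/(2\pi)^6$. The integral of Eq.~\ref{brout} is $\iint|k||k'|/|q|^2=(1+2\ln2)\Lambda^6/72\pi^4$. Hence, for all sufficiently large $L\Lambda$ and every $\kappa$,
\begin{equation}
0.67\,\frac{\Lambda^4}{16\pi^2}+4\times10^{-10}\,\kappa\Lambda^6\le\rho_*\le1.29\,\frac{\Lambda^4}{16\pi^2}+9\times10^{-5}\,\kappa\Lambda^6 .
\end{equation}
The two constants in the last terms are far apart, and we do not claim that either is optimal. For the vacuum ensemble we can say more at both ends of the scale.

\medskip
\noindent\emph{Cisplanckian scales.} Write $\psi=c(1+\kappa\chi)$ with $\av\chi=0$. The volume condition fixes $c=1+O(\kappa^2)$. Eq.~\ref{ham} is now smooth through $\kappa=0$, where it reads $-8\Delta\chi+2\rho=a+p^2$. This is an invertible linear equation for $(\chi,\rho)$, so the implicit function theorem applies. Averaging Eq.~\ref{ham} at the next order gives
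\[
\rho=\tfrac12\av{a+p^2}+\kappa\rho_1+O(\kappa^2),\qquad
\rho_1=\tfrac1{16}\av{(a-7p^2)(-\Delta)^{-1}(a+p^2)}+\tfrac12\av{|s|^2},
\]
where $(-\Delta)^{-1}$ annihilates constants.

This expansion may be averaged at fixed $L$ and $\Lambda$. On the compact set of samples with $\|\phi\|_2=1$, the remainder is at most a constant times $\kappa^2$. This follows from the implicit function theorem for small $\kappa$, and from Eq.~\ref{up} for the rest. The scaling $\rho(t\phi,tp;\kappa)=t^2\rho(\phi,p;t^2\kappa)$ then bounds the remainder of any sample by a constant times $\kappa^2\|\phi\|_2^6$. Therefore $\E\rho=\rho_0+\kappa\,\E\rho_1+O(\kappa^2)$.

Let $\beta$ be the angle between $k$ and $k'$. Contractions of $a$ with $p^2$ survive only for $k=k'$, and such terms vanish as $L\to\infty$. With Eq.~\ref{s2},
\begin{equation}
\lim_{L\to\infty}\E\rho_1=\frac1{32}\iint\frac{|k||k'|}{|q|^2}\Big[(\cos^2\beta-7)+(8-2\cos^2\alpha)\Big]. \label{first}
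\end{equation}
The first parenthesis is negative and is the attraction described by Eq.~\ref{brout}. The second is due to the shear.

To add them, let $\alpha'$ be the angle between $k'$ and $q$, so that $\beta=\alpha+\alpha'$. Symmetrized in $k$ and $k'$, the bracket is
\[
1+\cos^2\beta-\cos^2\alpha-\cos^2\alpha'=-2\cos\beta\sin\alpha\sin\alpha'=-\frac{2|k||k'|}{|q|^2}\cos\beta\sin^2\beta .
\]
Since $|q|$ is smaller at an obtuse angle $\beta$ than at $\pi-\beta$, the integral is positive. Let $t$ be the ratio of the smaller wave number to the larger. Then Eq.~\ref{first} equals
\begin{multline*}
\frac{\Lambda^6}{384\pi^4}\int_0^1t^4\,dt\int_{-1}^1\frac{(u^3-u)\,du}{(1+t^2+2tu)^2}\\
=\frac{\Lambda^6}{384\pi^4}\int_0^1\Big[\frac{3+2t^2+3t^4}{8}\ln\frac{1+t}{1-t}-\frac34(t+t^3)\Big]dt .
\end{multline*}
The integrals of the logarithm against $1$, $t^2$ and $t^4$ are $2\ln2$, $\frac23\ln2+\frac13$ and $\frac25\ln2+\frac3{10}$. Hence
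\begin{equation}
\lim_{L\to\infty}\E\rho_1=\frac{32\ln2-11}{11520\,\pi^4}\,\Lambda^6>0 . \label{coef}
\end{equation}

\medskip
\noindent\emph{Transplanckian scales.} Fix a nonzero sample and let $\kappa\to\infty$. Its source $p\nabla\phi$ is not identically zero, and so neither is $s$. By Eqs.~\ref{low} and \ref{up}, $\eta=2\rho/\kappa$ stays between positive constants. Eq.~\ref{ham} reads
\[
F:=\eta\psi^5-|s|^2\psi^{-7}=8\kappa^{-2}\Delta\psi+\kappa^{-1}(a\psi+p^2\psi^{-7}).
\]
For any $\delta>0$, the function $[(|s|^2+\delta)/\eta]^{1/12}$ is a supersolution once $\kappa$ is large. Then $\eta\psi^{12}\le|s|^2+\delta$. So $\psi$ is bounded, and
\[
F\le\min(\eta\psi^5,\delta\psi^{-7})\le\eta^{7/12}\delta^{5/12}.
\]
The equation also gives $\av F\ge0$. As $\delta$ is arbitrary, $\av{|F|}\to0$. Now $(\sqrt\eta\,\psi^6-|s|)^2\le\psi^7|F|$ and $\av{\psi^6}=1$, so $\sqrt\eta\to\av{|s|}$. Eq.~\ref{up} permits dominated convergence, and at fixed $L$ and $\Lambda$
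\begin{equation}
\lim_{\kappa\to\infty}\frac{\E\rho}{\kappa}=\frac12\,\E\big[\av{|s|}^2\big]>0 .
\end{equation}
In this regime the proper volume distributes itself in proportion to $|s|$, and shear alone drives the expansion.

\section{Concluding Remarks}

Under the exact constraints, the self-gravitation of a cut-off scalar field does not cancel its zero point energy. With many modes it removes at most one third. On the torus, sufficiently far beyond the planckian scale, it adds much more than it removes. The Newtonian estimate misses this because it retains the attraction between energy densities and omits the interaction between currents, which for massless modes is of the same order.

The inflaton of [1] is a shell of modes just below $\Lambda_0$. Its estimated mass $10^{-6}$ and amplitude $10$ give an energy density $5\times10^{-11}$ in units $\kappa=1$. With $N=100$ scalar species in a large space, Section 3 gives $\E\rho>0.4\,\Lambda^4$. Unless a subtraction is made, such an inflaton can dominate only if $\Lambda\lesssim3\times10^{-3}$. Within the present model the scale on which those estimates rest is absent. We offer no other derivation of the inflaton's mass or amplitude.

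The model has limits. The constraints are imposed sample by sample, and evolution in time is not treated. The modes are those of $\hat g$, as those of [1] belong to a flat background. Their number per proper volume is fixed on the whole, but the local proper cutoff is $\psi^{-2}\Lambda$, and a cutoff which adapts to $\psi$ is not covered. The coefficient in Eq.~\ref{coef} refers to a sharp cutoff and to conformally flat data, so it omits graviton exchange. Eq.~\ref{main}, by contrast, allows any conformal geometry, though we have evaluated its last term only on the flat torus. Fermions, whose zero point energy is negative, are not included, nor is a bare cosmological constant. A mechanism of sequestration would have to come from outside these assumptions.

\subsubsection*{Bibliography}

\begin{itemize}
\item[{[1]}] R. Brout, \emph{Of Inflation and the Inflaton}, arXiv:1003.5423 (2010).

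\item[{[2]}] Ya. B. Zel'dovich, \emph{Cosmological constant and elementary particles}, JETP Lett. {\bf 6}, 316 (1967).

\item[{[3]}] R. Arnowitt, S. Deser, C. W. Misner, \emph{Finite self-energy of classical point particles}, Phys. Rev. Lett. {\bf 4}, 375 (1960).

\item[{[4]}] M. Becker, M. Reuter, \emph{Background independent field quantization with sequences of gravity-coupled approximants}, arXiv:2008.09430; R. Ferrero, V. Naso, R. Percacci, \emph{Quantum fields and the cosmological constant}, arXiv:2503.17203.

\item[{[5]}] Q. Wang, Z. Zhu, W. G. Unruh, \emph{How the huge energy of quantum vacuum gravitates to drive the slow accelerating expansion of the Universe}, Phys. Rev. {\bf D95}, 103504 (2017).

\item[{[6]}] S. Carlip, \emph{Hiding the cosmological constant}, Phys. Rev. Lett. {\bf 123}, 131302 (2019).

\item[{[7]}] J. P. Boersma, \emph{Averaging in cosmology}, arXiv:gr-qc/9711057; J. Grain, V. Vennin, \emph{Unavoidable shear from quantum fluctuations in contracting cosmologies}, arXiv:2005.04222; Q. Wang, \emph{Extra attraction generated by spacetime fluctuations}, arXiv:2312.06692.

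\item[{[8]}] Q. Wang, S.-J. Wang, \emph{Nonlinear gravitational backreactions on the cosmological constant problem}, arXiv:2612.09813.

\item[{[9]}] Y. Choquet-Bruhat, J. Isenberg, D. Pollack, \emph{The constraint equations for the Einstein-scalar field system on compact manifolds}, Class. Quantum Grav. {\bf 24}, 809 (2007).

\item[{[10]}] A. E. Fischer, V. Moncrief, \emph{The reduced Hamiltonian of general relativity and the $\sigma$-constant of conformal geometry}, Lecture Notes in Physics {\bf 537}, 70 (2000).

\item[{[11]}] M. Kleban, L. Senatore, \emph{Inhomogeneous anisotropic cosmology}, JCAP {\bf 10}, 022 (2016).

\item[{[12]}] J. M. Lee, T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. {\bf 17}, 37 (1987); R. Schoen, S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. Math. {\bf 110}, 127 (1979).

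\item[{[13]}] A. J. Stam, \emph{Some inequalities satisfied by the quantities of information of Fisher and Shannon}, Inform. Control {\bf 2}, 101 (1959); E. A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. {\bf 101}, 194 (1991).

\item[{[14]}] E. A. Carlen, D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. {\bf 19}, 373 (2009). The geometric form of the Brascamp--Lieb inequality is due to K. Ball.

\item[{[15]}] L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. {\bf 121}, 193 (1968).

\item[{[16]}] W. Beckner, \emph{Pitt's inequality and the uncertainty principle}, Proc. Amer. Math. Soc. {\bf 123}, 1897 (1995).

\item[{[17]}] V. V. Arestov, \emph{On integral inequalities for trigonometric polynomials and their derivatives}, Math. USSR Izv. {\bf 18}, 1 (1982).
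\end{itemize}

\end{document}
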